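\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\frso}{{\mathfrak{so}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{Unital Compositions of Sums of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over a formally real field, a composition formula for two sums of $n$ squares which has a unity is shown to need at least $n^{3/2}-O(n)$ squares. The same bound holds for Lagrange's identity. Over any other field of characteristic $\ne 2$, $n^{\sqrt2+o(1)}$ squares are enough. Hence the growth exponent in the unital Hurwitz problem depends on the ground field.
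\end{abstract}

\maketitle

\section{Introduction}\label{se:Introduction}

In 1898, Hurwitz \cite{Hurwitz} asked for which $r,s,N$ there is an identity
\begin{equation}\label{eq:Hurwitz}
(x_1^2+\cdots+x_r^2)(y_1^2+\cdots+y_s^2)=f_1^2+\cdots+f_N^2,
\end{equation}
where the $f_i$ are bilinear forms in $x$ and $y$. An account of the problem may be found in \cite{Shapiro}. For $r=s=n$, the Hurwitz--Radon formulas give $N=O(n^2/\log n)$ with integer coefficients.

Lower bounds are scarce. Over $\bR$, the topological obstructions to the existence of nonsingular bilinear maps cannot go past $2n-1$, because polynomial multiplication is such a map. For integer coefficients, Hrube\v s, Wigderson and Yehudayoff \cite{HWYint} proved that $N=\Omega(n^{6/5})$. They also showed \cite{HWY} that a bound $N\geq n^{1+\epsilon}$ over $\bC$ would imply exponential lower bounds for noncommutative circuits.

In the last few years the role of the ground field has come to the fore. Hrube\v s \cite{Hrubes} found complex formulas with $N=O(n^{1.62})$, and the exponent now stands at $\sqrt2$ (see \cite[Theorem 35 and Remark 36]{Gaspers}). These formulas use that $-1$ is a sum of squares. Besides, Zhang and Zhu \cite{ZhangZhu} have shown that the existence of a formula of a given size can depend on the field. This leaves open whether the dependence is strong enough to change the exponent in the growth of $N$.

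\smallskip

The purpose of this paper is to answer this question, in the affirmative, for formulas with a unity. These are the direct generalization of the multiplication of the complex numbers, the quaternions and the octonions.

\medskip

Some notation is needed to state the result. All fields have characteristic $\ne 2$, and a field is \emph{formally real} if $-1$ is not a sum of squares in it. The elements of $k^n$ are column vectors, with $x\cdot y=\sum x_iy_i$ and $q(x)=x\cdot x$.

A \emph{formula of size} $[r,s,N]$ over $k$ is a bilinear map $f:k^r\times k^s\to k^N$ such that $q(f(x,y))=q(x)q(y)$. Regard $k^n$ as the span of the first $n$ standard basis vectors of $k^N$, and let $e$ be the first of them. A formula of size $[n,n,N]$ is \emph{unital} if
\[
f(e,x)=x=f(x,e)
\]
for any $x\in k^n$. The least $N$ for which there is such a formula is denoted by $u_k(n)$.

Unital formulas are closely tied to Lagrange's identity
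\begin{equation}\label{eq:Lagrange}
\Lambda_n(x,y):=q(x)q(y)-(x\cdot y)^2=\sum_{i<j}(x_iy_j-x_jy_i)^2.
\end{equation}
Let $\ell_k(n)$ be the least number of squares of bilinear forms over $k$ whose sum is $\Lambda_n$. It will be proved that
\begin{equation}\label{eq:intro}
u_k(n)-1=\ell_k(n)\geq\frac{2n(n-1)}{9+\sqrt{4n+17}}=n^{3/2}-O(n)
\end{equation}
if $k$ is formally real, with equality for the octonions. If $k$ is not formally real, both $u_k(n)$ and $\ell_k(n)$ are at most $n^{\sqrt2+o(1)}$. To our knowledge, \eqref{eq:intro} is the first superlinear bound for these two functions over $\bR$.

Two limitations must be stated. The bound is not proved for formulas without a unity, so the question above remains open for the unrestricted Hurwitz problem. Also, the exact order of $u_\bR(n)$ is not determined: it lies between $n^{3/2}$ and $n^2$.

\smallskip

The ingredients of the proof have well-known relatives. Two sum of squares representations of the form $\Lambda_n$ over $\bR$ differ by an alternating $4$-form, as in Thorpe's work on curvature operators \cite{Thorpe}. A closed tensor expression will be evaluated in two ways, as in Rost's proof of the dimension relation for cross products \cite{Rost}. The resulting inequality is a noncommutative analogue of the condition that a strongly regular graph of negative Latin square type \cite{Mesner} has a nonnegative number of triangles. The closest earlier lower bound is the one in \cite{HWYint}, whose proof is combinatorial and requires integer coefficients.

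\medskip

Section \ref{se:Unital} reduces unital formulas to Lagrange's identity. The lower bound is proved in Section \ref{se:Real} (Theorem \ref{th:main}), and Section \ref{se:Field} compares it with the situation over the remaining fields (Theorem \ref{th:dichotomy}). Finally, Section \ref{se:Applications} collects some consequences for arbitrary real formulas and for Riemannian submersions.

\bigskip

\section{Unital formulas}\label{se:Unital}

This section gathers the elementary properties of the functions $u_k$ and $\ell_k$.

By linearization, any formula $f$ satisfies
\begin{equation}\label{eq:linearized}
f(x,y)\cdot f(x',y')+f(x,y')\cdot f(x',y)=2(x\cdot x')(y\cdot y').
\end{equation}
As for composition algebras, the \emph{conjugation} of $k^n$ is the isometry
\[
x\mapsto\bar x=2(x\cdot e)e-x,
\]
whose square is the identity.

A bilinear map $g:k^n\times k^n\to k^m$ with
\begin{equation}\label{eq:cross}
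q(g(x,y))=\Lambda_n(x,y)
\end{equation}
will be called a \emph{Lagrange map}. Thus $\ell_k(n)$ is the least $m$ for which one exists. Setting variables equal to $0$ shows that $\ell_k$ is nondecreasing.

If $k$ is formally real, then $q$ is anisotropic, so that $\Lambda_n(x,x)=0$ forces
\begin{equation}\label{eq:alternating}
g(x,x)=0
\end{equation}
for any $x$. In this case a Lagrange map is a cross product whose values are allowed to lie in another space.

\begin{proposition}\label{pr:reduction}
For any field $k$ and any $n\geq 2$,
\[
\ell_k(n)+1\leq u_k(n)\leq n+\ell_k(n-1).
\]
If $k$ is formally real, then $u_k(n)=\ell_k(n)+1$.
\end{proposition}

\begin{proof}
Let $f$ be a unital formula of size $[n,n,N]$. With $x'=y'=e$, equation \eqref{eq:linearized} becomes
\[
f(x,y)\cdot e=2(x\cdot e)(y\cdot e)-x\cdot y=x\cdot\bar y.
\]
Hence the first coordinate of $f(x,\bar y)$ is $x\cdot y$, and the other $N-1$ coordinates form a Lagrange map. This gives the first inequality.

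For the second one, let $g:k^{n-1}\times k^{n-1}\to k^m$ be a Lagrange map. For $\alpha,\beta\in k$ and $v,w\in k^{n-1}$, put
\[
f\bigl((\alpha,v),(\beta,w)\bigr)=\bigl(\alpha\beta-v\cdot w,\ \alpha w+\beta v,\ g(v,w)\bigr)\in k^{n+m}.
\]
The element $e=(1,0)$ is a unity for $f$, and the value of $q$ on the right hand side is
\[
\alpha^2\beta^2+(v\cdot w)^2+\alpha^2q(w)+\beta^2q(v)+\Lambda_{n-1}(v,w)
=\bigl(\alpha^2+q(v)\bigr)\bigl(\beta^2+q(w)\bigr).
\]

Finally, assume that $k$ is formally real, and let $g:k^n\times k^n\to k^m$ be a Lagrange map. Then $f(x,y)=\bigl(x\cdot\bar y,g(x,\bar y)\bigr)$ is a formula of size $[n,n,m+1]$. By \eqref{eq:alternating},
\[
f(e,x)=\bigl(x\cdot e,-g(e,x)\bigr)=\bigl(x\cdot e,g(x,e)\bigr)=f(x,e).
\]
The map $x\mapsto f(x,e)$ is an isometric embedding. By Witt's Theorem there is an isometry $\varphi$ of $k^{m+1}$ with $\varphi(f(x,e))=x$ for any $x$, and then $\varphi\circ f$ is unital.
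\end{proof}

\begin{remark}\label{re:upper}
The octonions give $\ell_k(8)\leq 7$. Suppose that $\{1,\ldots,n\}$ carries a Steiner system $S(2,8,n)$, that is, a family of blocks of size $8$ such that each pair lies in exactly one block. The right hand side of \eqref{eq:Lagrange} then splits into $n(n-1)/56$ copies of $\Lambda_8$, and $\ell_k(n)\leq n(n-1)/8$. Such systems exist for all large $n\equiv 1\pmod{56}$ by \cite{Wilson}. Therefore $\ell_k(n)\leq n^2/8+O(n)$ over any field. \hfill\qed
\end{remark}

\bigskip

\section{Lagrange maps over formally real fields}\label{se:Real}

Any formally real field is contained in a real closed field, and $\ell_k(n)$ cannot increase under extension of scalars. Hence, until Theorem \ref{th:main}, the field $k$ will be assumed to be real closed. In particular, it is ordered and its symmetric matrices are diagonalizable. The reader may think of $k=\bR$.

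Fix $n\geq 2$ and a Lagrange map $g:k^n\times k^n\to k^m$. Its coordinates are
\[
g_c(x,y)=x^tT_cy\qquad(c=1,\ldots,m)
\]
for some matrices $T_c$. By \eqref{eq:alternating}, these belong to the space $\frso_n(k)$ of skew-symmetric matrices.

\begin{lemma}\label{le:omega}
The multilinear form
\[
\omega(x,y,z,w)=g(x,y)\cdot g(z,w)-(x\cdot z)(y\cdot w)+(x\cdot w)(y\cdot z)
\]
is alternating.
\end{lemma}

\begin{proof}
It changes sign under the transpositions $(1\,2)$ and $(3\,4)$ of its arguments, because $g$ is skew-symmetric. The linearization of \eqref{eq:cross} in $y$ is
\[
g(x,y)\cdot g(x,w)=q(x)(y\cdot w)-(x\cdot y)(x\cdot w),
\]
which says that $\omega(x,y,x,w)=0$. So $\omega$ changes sign under $(1\,3)$ too, and these three transpositions generate the symmetric group.
\end{proof}

Endow $\Mat_n(k)$ with the positive definite form $\langle A,B\rangle=\tr(AB^t)$. The matrices $T_c$ define two linear maps:
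\begin{equation}\label{eq:PhiGamma}
\begin{aligned}
\Gamma&:\frso_n(k)\to\frso_n(k),&\qquad \Gamma(U)&=\sum_{c=1}^m\langle T_c,U\rangle T_c,\\
\Phi&:\Mat_n(k)\to\Mat_n(k),& \Phi(U)&=\sum_{c=1}^mT_cUT_c^t.
\end{aligned}
\end{equation}
The map $\Gamma$ is selfadjoint and positive semidefinite, and its rank is at most $m$. Both maps are built from the tensor $\sum_cT_c\otimes T_c$, with its indices paired in different ways. Because of Lemma \ref{le:omega}, each of them determines the other in a very simple manner.

\begin{lemma}\label{le:Phi}
The following identities hold:
\begin{enumerate}
\item[(i)] $\Phi(S)=\tr(S)I-S$ for any symmetric matrix $S$.
\item[(ii)] $\Phi(U)=3U-\Gamma(U)$ for any $U\in\frso_n(k)$.
\item[(iii)] $\tr\Gamma=n(n-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $x,y,z,w\in k^n$,
\begin{equation}\label{eq:Phientries}
x^t\Phi(yz^t)w=\sum_c(x^tT_cy)(w^tT_cz)=g(x,y)\cdot g(w,z).
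\end{equation}
In particular, the symmetric matrix $\Phi(yy^t)$ satisfies $x^t\Phi(yy^t)x=\Lambda_n(x,y)$ for any $x$. Hence $\Phi(yy^t)=q(y)I-yy^t$. The matrices $yy^t$ span the symmetric matrices, so (i) follows.

It is enough to check (ii) for $U=yz^t-zy^t$. In this case
\[
x^tUw=(x\cdot y)(z\cdot w)-(x\cdot z)(y\cdot w).
\]
By \eqref{eq:Phientries} and Lemma \ref{le:omega},
\[
\begin{split}
x^t\Phi(U)w&=g(x,y)\cdot g(w,z)-g(x,z)\cdot g(w,y)\\
&=\omega(x,y,w,z)-\omega(x,z,w,y)-(x\cdot z)(y\cdot w)+(x\cdot y)(z\cdot w)\\
&=-2\omega(x,w,y,z)+x^tUw.
\end{split}
\]
On the other hand, $\langle T_c,U\rangle=2g_c(y,z)$, so that
\[
x^t\Gamma(U)w=2\,g(x,w)\cdot g(y,z)=2\omega(x,w,y,z)+2\,x^tUw.
\]
Adding these two equations gives (ii).

Finally, $\tr\Gamma=\sum_c\langle T_c,T_c\rangle$ is the trace of the matrix $\Phi(I)$, which equals $(n-1)I$ by (i).
\end{proof}

\smallskip

Write $p_j=\tr(\Gamma^j)$. If $m$ is small, then $\Gamma$ has few nonzero eigenvalues, and they are large. By Lemma \ref{le:Phi}, they give large negative eigenvalues of $\Phi$. The next result puts a limit on them.

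\begin{proposition}\label{pr:cubic}
With the notation above,
\begin{equation}\label{eq:cubic}
(n-16)p_1+9p_2-p_3=\sum_{a,b,c=1}^m\bigl(\tr(T_aT_bT_c)\bigr)^2.
\end{equation}
In particular, the left hand side is nonnegative.
\end{proposition}

\begin{proof}
Both sides will be shown to equal $\tr(\Phi^3)$.

For any matrix $A$, the endomorphism $U\mapsto AUA^t$ of $\Mat_n(k)$ is $A\otimes A$, so its trace is $(\tr A)^2$. Since $\Phi^3$ is the sum of these endomorphisms for $A=T_aT_bT_c$, its trace is the right hand side of \eqref{eq:cubic}.

Now split $\Mat_n(k)$ into the scalar matrices, the symmetric matrices of trace $0$, and $\frso_n(k)$. These subspaces have dimensions
\[
1,\qquad \tfrac12(n-1)(n+2),\qquad \tfrac12n(n-1)=\tfrac12p_1.
\]
By Lemma \ref{le:Phi}, $\Phi$ acts on them as $n-1$, $-1$ and $3-\Gamma$, respectively. Therefore,
\[
\begin{split}
\tr(\Phi^3)&=(n-1)^3-\tfrac12(n-1)(n+2)+\tfrac{27}2p_1-27p_1+9p_2-p_3\\
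&=(n-1)\Bigl((n-1)^2-\tfrac12(n+2)-\tfrac{27}2n\Bigr)+9p_2-p_3\\
&=(n-1)(n^2-16n)+9p_2-p_3,
\end{split}
\]
and $(n-1)(n^2-16n)=(n-16)p_1$.
\end{proof}

\begin{theorem}\label{th:main}
Let $k$ be a formally real field and let $n\geq 2$. Then
\begin{equation}\label{eq:main}
u_k(n)-1=\ell_k(n)\geq\frac{2n(n-1)}{9+\sqrt{4n+17}}.
\end{equation}
\end{theorem}

\begin{proof}
The equality is in Proposition \ref{pr:reduction}. For the inequality, assume that $k$ is real closed and keep the notation above. The eigenvalues of $\Gamma$ are nonnegative, and at most $m$ of them are nonzero. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
p_1^2\leq m\,p_2\qquad\text{and}\qquad p_2^2\leq p_1p_3.
\end{equation}
Let $t=p_2/p_1$, which is positive because $p_1=n(n-1)>0$. The second inequality in \eqref{eq:CS} reads $p_3\geq t^2p_1$. Then Proposition \ref{pr:cubic} yields
\[
t^2-9t+16-n\leq 0,
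\]
so that $t\leq\frac12\bigl(9+\sqrt{4n+17}\bigr)$. The first inequality in \eqref{eq:CS} reads $m\geq n(n-1)/t$, and the result follows.
\end{proof}

\smallskip

Some values of the resulting bound for $u_\bR(n)$ appear in Table \ref{ta:values}. The last row is the upper limit for any bound that uses only the nonsingularity of the map $f$.

\begin{table}[h!]
\begin{tabular}{l|ccccc}
$n$ & $8$ & $16$ & $32$ & $64$ & $128$\\ \hline
$u_\bR(n)\geq$ & $8$ & $28$ & $96$ & $317$ & $1017$\\
$2n-1$ & $15$ & $31$ & $63$ & $127$ & $255$
\end{tabular}
\medskip
\caption{The bound in Theorem \ref{th:main}}\label{ta:values}
\end{table}

\begin{remark}\label{re:Hurwitz}
If $u_k(n)=n$, then \eqref{eq:main} becomes $2n-9\leq\sqrt{4n+17}$, which forces $n\leq 8$. So Theorem \ref{th:main} contains Hurwitz's bound for the dimension of a real unital composition algebra with positive definite norm. \hfill\qed
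\end{remark}

\begin{remark}\label{re:equality}
For $n=8$ the right hand side of \eqref{eq:main} is $7$, so the octonions attain the bound.

In general, equality implies that the algebraic integer $\tau=\frac12(9+\sqrt{4n+17})$ is rational. Hence $\tau$ is an integer, and it divides $n(n-1)$. As $n=\tau^2-9\tau+16$, it follows that $\tau$ divides $16\cdot 15=240$. This leaves finitely many candidates, the first ones being $n=8,26,52,106,128$. We do not know whether equality holds for any $n>8$. \hfill\qed
\end{remark}

\bigskip

\section{Dependence on the ground field}\label{se:Field}

The ordering of the field was used for \eqref{eq:alternating}, for the sign of the right hand side of \eqref{eq:cubic}, and for \eqref{eq:CS}. Without an ordering the conclusion of Theorem \ref{th:main} fails by a power of $n$. This is a consequence of the following known result.

\begin{theorem}[{\cite[Theorem 35]{Gaspers}}]\label{th:Gaspers}
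There is a function $M(n)\leq n^{\sqrt2+o(1)}$ such that, for any $n$,
\[
(x_1^2+\cdots+x_n^2)(y_1^2+\cdots+y_n^2)=\sum_{i=1}^{M(n)}a_i(x,y)\,b_i(x,y)
\]
for some bilinear forms $a_i,b_i$ with integer coefficients.
\end{theorem}

(The theorem is stated there for powers of $2$. The other values of $n$ are obtained by setting variables equal to $0$.)

\begin{theorem}\label{th:dichotomy}
Let $k$ be a field of characteristic $\ne 2$. Then, as $n\to\infty$, either:
\begin{enumerate}
\item[(i)] $k$ is formally real, and both $u_k(n)$ and $\ell_k(n)$ are at least $n^{3/2}-O(n)$, or
\item[(ii)] $k$ is not formally real, and both $u_k(n)$ and $\ell_k(n)$ are at most $n^{\sqrt2+o(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\frac12(9+\sqrt{4n+17})=\sqrt n+O(1)$, item (i) follows from Theorem \ref{th:main}.

If $k$ is not formally real, then $-1$ is a sum of $d$ squares for some $d$. Hence, for any bilinear form $h$, the polynomial $-h^2$ is a sum of $d$ squares of bilinear forms. By Theorem \ref{th:Gaspers},
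\[
\Lambda_n(x,y)=\sum_{i=1}^{M(n)}\Bigl(\frac{a_i+b_i}2\Bigr)^2-\sum_{i=1}^{M(n)}\Bigl(\frac{a_i-b_i}2\Bigr)^2-(x\cdot y)^2.
\]
Thus $\ell_k(n)\leq (d+1)M(n)+d$. The bound for $u_k(n)$ follows from Proposition \ref{pr:reduction}.
\end{proof}

Since $\sqrt2<3/2$, the two alternatives are a power of $n$ apart:

\begin{corollary}\label{co:gap}
The quotients $u_\bR(n)/u_\bC(n)$ and $\ell_\bR(n)/\ell_\bC(n)$ are at least
\[
n^{3/2-\sqrt2-o(1)}.
\]
Moreover, a field $k$ of characteristic $\ne 2$ is formally real if and only if
\[
\limsup_{n\to\infty}\frac{\log u_k(n)}{\log n}>\sqrt2.
\]
\end{corollary}

\bigskip

\section{Some applications}\label{se:Applications}

From now on the ground field is $\bR$.

\subsection{Arbitrary formulas}

Let $f$ be a formula of size $[r,s,N]$, not necessarily unital. Given unit vectors $x_0\in\bR^r$ and $y_0\in\bR^s$, consider the subspace
\[
W(x_0,y_0)=f(x_0,\bR^s)\cap f(\bR^r,y_0)
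\]
of $\bR^N$. These subspaces are related to the hidden maps of Lam \cite{Lam} (see also \cite[Chapter 15]{Shapiro}). A dimension count bounds $\dim W(x_0,y_0)$ from below by $r+s-N$. Theorem \ref{th:main} bounds it from above.

\begin{proposition}\label{pr:hidden}
If $h=\dim W(x_0,y_0)$, then $N\geq u_\bR(h)$. In particular, $h\leq(1+o(1))N^{2/3}$ as $N\to\infty$.
\end{proposition}

\begin{proof}
Write $W=W(x_0,y_0)$. The maps $f(\cdot,y_0)$ and $f(x_0,\cdot)$ are isometric embeddings. Hence there are isometric embeddings $\alpha:W\to\bR^r$ and $\beta:W\to\bR^s$ with
\[
f(\alpha(w),y_0)=w=f(x_0,\beta(w))
\]
for any $w\in W$. The unit vector $w_0=f(x_0,y_0)$ lies in $W$, and $\alpha(w_0)=x_0$, $\beta(w_0)=y_0$. Take an orthonormal basis of $W$ starting with $w_0$, and extend it to one of $\bR^N$. In this basis, $(v,w)\mapsto f(\alpha(v),\beta(w))$ is a unital formula of size $[h,h,N]$.
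\end{proof}

\begin{remark}\label{re:integer}
The bound of \cite{HWYint} is also a consequence of Theorem \ref{th:main}.

Let $f$ be a formula of size $[n,n,N]$ with integer coefficients, and let $e_1,\ldots,e_n$ be the standard basis. Each $f(e_i,e_j)$ is an integral unit vector, so it has exactly one nonzero coordinate, which is $\pm1$. Thus some coordinate $f_c$ of $f$ contains $h\geq n^2/N$ monomials $x_iy_j$. No two of them share a variable, by \eqref{eq:linearized}.

After renumbering the variables and changing signs, $f_c=x_1y_1+\cdots+x_hy_h$. Setting the remaining variables equal to $0$ gives $N\geq\ell_\bR(h)+1$. If $N\leq n^{6/5}$, then $h\geq n^{4/5}$. Hence, in any case, $N\geq(1-o(1))n^{6/5}$. \hfill\qed
\end{remark}

\medskip

\subsection{Riemannian submersions}

Let $\pi:E\to B$ be a Riemannian submersion. At each point of $E$, O'Neill's tensor $A$ is a skew-symmetric bilinear map from pairs of horizontal vectors to vertical vectors. By \cite{ONeill}, the sectional curvatures satisfy
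\begin{equation}\label{eq:ONeill}
K_B(\pi_*x,\pi_*y)-K_E(x,y)=\frac{3\,|A_xy|^2}{|x|^2|y|^2-\langle x,y\rangle^2}
\end{equation}
for linearly independent horizontal vectors $x,y$.

\begin{proposition}\label{pr:submersion}
Let $n=\dim B\geq 2$. Assume that, at some point of $E$, the left hand side of \eqref{eq:ONeill} takes the same value $\kappa>0$ on all horizontal planes. Then the dimension of the fibres is at least
\[
\frac{2n(n-1)}{9+\sqrt{4n+17}}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:ONeill}, the map $(x,y)\mapsto\sqrt{3/\kappa}\,A_xy$ is a Lagrange map with values in the vertical space. Now apply Theorem \ref{th:main}.
\end{proof}

No completeness is assumed here, so the result applies to any submersion between open subsets of space forms in which the base has the larger curvature. The bound is attained by the octonionic Hopf fibration $S^{15}\to S^8$.

\bigskip

\end{document}
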